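\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Restart Strategies and Congestion under Arbitrary Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restarting a slow request can lower the cost and risk of a transaction. Maurer
and Huberman argued, from a mean field model and simulations, that the benefit
survives when everyone restarts, but their model omits the effect of restarts on
the queues. We prove this conclusion in a network of $N$ first-come-first-served
servers in which that effect is treated exactly. Suppose that restarts waste no
work. Then for every $N$, every pattern of arrivals and sizes, and every adaptive
choice of restart times, the backlog at a random server is no larger, in the
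increasing convex order, than when nobody restarts. Hence in every equilibrium
every risk-averse user is at least as well off. When work is wasted, the
comparison holds with the waste added to the request sizes, and this correction
gives the exact stability threshold for costly cancellation. For Poisson traffic
near saturation, a fixed restart time divides the mean wait by $N$.
\end{abstract}

\section{Introduction}

Many transactions on the Internet run against a timer. Browsers, crawlers and
the clients of replicated services abandon a request that has gone unanswered for
too long and send it again, often through a balancer that picks one of several
equivalent servers. Since congestion comes in bursts \cite{congestion}, the second
attempt may be answered much sooner than the first would have been.

For a single user this practice is well understood. Luby, Sinclair and Zuckerman
\cite{luby} found the strategy with the smallest mean latency, and Lukose and
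Huberman \cite{lukose} used portfolio theory to trade that mean against risk.
Both take the latency distribution as given.

That distribution, however, is produced by the other users, so universal restart
could be a social dilemma. Maurer and Huberman \cite{mh} raised this question.
Using a mean field argument and simulations over a range of parameters, they
concluded that users are no worse off when all of them restart. In their model
the latency is a fixed function of the number of users, multiplied by external
noise, and restarts are assumed to leave the load unchanged. They point out that
the single queue behind this function is inconsistent with restarting. Their model
thus leaves open what happens when a restarted request joins another queue and
delays somebody else.

Later work has treated particular systems. Closest to ours, Huberman, Zhang and Wu
\cite{games} studied equilibria in a large system with a blind scheduler, and
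obtained exact solutions for users who restart either never or infinitely often.
There are also analyses of a two-user game \cite{timmer}, of Markovian networks
with restart signals \cite{fourneau}, and of a single queue whose service is reset
\cite{bonomo}. Anselmi and Walton \cite{anselmi} found stability conditions for
timeouts on processing time, and Jinan et al.\ \cite{jinan} analyzed copies that
are discarded after a long wait. In both papers the latency formulas concern
infinitely many servers and rest on a conjecture. On the negative side, the option
to retry can lower welfare in an observable queue \cite{cui}, and retries can
sustain an overload \cite{metastable}. We know of no comparison with the
restart-free network that holds for finitely many servers and general traffic.

In this paper we prove such a comparison. It needs no mean field limit, no
stationarity and no distributional assumption on the traffic, and the restart
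times may be learned from experience or chosen by an adversary. When restarts
waste no work, never restarting turns out to be the \emph{worst} of all
strategies for the backlog of the network. It follows that there is no dilemma
for any user whose cost is an increasing convex function of latency. We also
determine the size of the gain in heavy traffic, and show that any positive cost
of cancellation can make some users worse off.

\section{Restart Strategies}

Consider a service offered by $N$ identical servers, each working at unit speed
in order of arrival. A request of size $s$ needs $s$ units of server time. Each
transmission of a request is called an \emph{attempt}. It goes to a server drawn
uniformly at random, independently of everything that came before. The
\emph{backlog} $V_i(t)$ is the time that server $i$ has yet to spend on attempts
issued up to and including time $t$. It excludes work that will be withdrawn
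before it is done. An attempt is delayed only by earlier ones, so its fate is
settled by the backlog $v$ that it finds, although the user learns this fate only
by waiting.

The simplest strategy is a \emph{clean restart}: if service has not begun within
a restart time $\tau$, cancel the attempt and issue another at once. A lone user
gains by this. Suppose that everyone else is patient, that their requests form a
Poisson stream of rate $N\lambda$ with independent sizes distributed as $S$, and
that $\rho=\lambda\E S<1$. The servers are then independent M/G/1 queues. Their
stationary backlog $V$ has $\Prob(V>0)=\rho$ and mean \cite{asmussen}
\[
W_0=\frac{\lambda\,\E S^2}{2(1-\rho)},
\]
which we take to be finite. A second attempt finds mean backlog $W_0$ at a new
server, and $V-\tau+\rho\tau$ at the old one. A single restart therefore lowers
the mean wait by
\[
\Big(1-\frac1N\Big)\Big(\E(V-\tau)^+-W_0\,\Prob(V>\tau)\Big)
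-\frac{\rho\tau}{N}\,\Prob(V>\tau).
\]
As $\tau\to0$ this tends to $(1-1/N)(1-\rho)W_0$, which is positive for $N\ge2$.

There are several other ways to restart, and one description covers them all. An
attempt issued at time $t$ carries an \emph{allowance} $b$, a bound on the server
time that it and its successors may consume. A \emph{rule} for the attempt
consists of a restart time $\tau\in(0,\infty]$ and two nonnegative functions $p$
and $r$. If the attempt finds backlog $v$, the server spends time $p(v)$ on it.
If $r(v)=0$, this completes the request. Otherwise a new attempt with allowance
$r(v)$ is issued at time $t+\tau$. We require that
\begin{equation}\label{rule}
p(v)+r(v)\le b,\qquad r\text{ is nondecreasing},\qquad
r(v)>0\ \Rightarrow\ v+p(v)\ge\tau .
\end{equation}
The second condition says that more work is moved from a more congested server.
The third says that the server is still occupied, by this attempt or an earlier
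one, until the timer expires. The following strategies satisfy (\ref{rule}).

\begin{itemize}
\item \emph{Patience.} Here $\tau=\infty$, $p=s$ and $r=0$.

\item \emph{Clean restart.} Here $b=s$, and $(p,r)$ equals $(0,s)$ if $v>\tau$
and $(s,0)$ otherwise.

\item \emph{Resumed download.} The timer runs until completion, and the next
attempt continues where this one stopped. Here $b$ is the remaining size,
$p=\min\{b,(\tau-v)^+\}$ and $r=b-p$.

\item \emph{Costly cancellation.} This is a clean restart in which the server
spends time $c$ on a cancelled attempt when its turn comes. The case $c=s$ means
that cancellation is impossible. With at most $K$ restarts the first allowance is
$s+Kc$. While restarts remain, $(p,r)$ equals $(c,b-c)$ if $v>\tau$ and $(s,0)$
otherwise.

\item \emph{Reload from scratch.} The timer runs until completion, and partial
work is lost. With at most $K$ restarts the first allowance is
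$s+K\min\{s,\tau\}$. While restarts remain, $(p,r)$ equals
$((\tau-v)^+,\,b-(\tau-v)^+)$ if $v+s>\tau$ and $(s,0)$ otherwise.
\end{itemize}

We call the first three strategies \emph{lossless}, since the first allowance is
just the size of the request. They express the efficient cancellation that is
also assumed in \cite{mh}.

\section{Restart Strategies for Multiple Users}

Now let everyone restart. The \emph{traffic} is an arbitrary finite list of
requests, with arrival times $0\le a_1\le\dots\le a_n$, sizes $s_j>0$ and first
allowances $b_j\ge s_j$. The servers start empty. Random traffic is handled by
conditioning on the list, and an infinite list by keeping the requests that have
arrived by the time of interest.

We order the attempts by time of issue, breaking ties by request number. The rule
for an attempt is chosen just before its server is drawn. It may depend on the
whole traffic list, on private randomization, and on all earlier draws, and hence
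on all current backlogs. This includes users who tune their restart times to a
histogram of past latencies, as in \cite{mh}. We assume that the number of
attempts is finite with probability one.

Let $Q(T)$ be the total allowance of the retries that are scheduled after time
$T$ by attempts issued up to $T$, and put
\[
U(T)=\sum_{i=1}^N V_i(T)+Q(T).
\]
For lossless strategies, $U$ is the unfinished work in the network. By
(\ref{rule}), a pending retry implies a busy server, so $U$ falls at rate at
least one whenever it is positive. Thus $U\le\sum_jb_j$ always, and $U=0$ after
time $a_n+\sum_jb_j$. In particular, the number of attempts is finite whenever
the restart times are bounded away from zero.

We compare this network with a \emph{reference network}, marked by a superscript
$0$, in which nobody restarts and request $j$ has size $b_j$. For lossless
strategies this is simply the same network without restarts.

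Finally, suppose that the $k$th attempt has rule $(\tau,p,r)$ and is issued when
the backlogs are $v_1,\dots,v_N$. Define
\begin{equation}\label{gamma}
\Gamma_k=\frac1{N^2}\sum_{i<l}\big(r(v_i)-r(v_l)\big)
\big((v_i-\tau)^+-(v_l-\tau)^+\big)\ \ge 0 .
\end{equation}
This is the covariance, across servers, between the work that would be moved and
the wait that would remain when the timer expires.

\begin{theorem}\label{main}
For every $N$, every traffic list, every choice of rules, every $T\ge0$ and every
nondecreasing convex function $\varphi$,
\begin{equation}\label{icx}
\E\sum_{i=1}^N\varphi(V_i(T))\le\E\sum_{i=1}^N\varphi(V_i^0(T)),
\qquad \E\,U(T)\le\E\,U^0(T).
\end{equation}
Moreover,
\begin{equation}\label{gain}
\E\int_0^\infty U(T)\,dT\le\E\int_0^\infty U^0(T)\,dT-\E\sum_k\Gamma_k .
\end{equation}
\end{theorem}

The proof changes one decision at a time, as in the classical comparisons of
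routing policies \cite{wolff,foss}, and uses the convexity of the single-server
recursion, as in \cite{gun}. In those results a job is assigned once, on arrival.
With restarts, one must choose the order in which to make the changes. We order
them by the time at which an attempt is \emph{issued}, not the time at which it
is cancelled. All other traffic still to come is then routed at random, with no
feedback from the queues.

\begin{proof}
Both inequalities in (\ref{icx}) are cases of $\E J\le\E J^0$ for
\[
J=\sum_i\varphi(V_i(T))+\kappa\,Q(T),
\]
where $\varphi$ is convex, $\kappa\ge0$, and $\varphi(x)-\kappa x$ is
nondecreasing. The first has $\kappa=0$, and the second has $\varphi(x)=x$ and
$\kappa=1$.

\medskip\noindent\emph{Intermediate networks.}
In network $k$, the first $k$ attempts follow their rules, and every later
attempt leaves its whole allowance at the server that it draws. Network $0$ is the
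reference network. Network $k$ coincides with the true one once $k$ reaches the
total number of attempts. By bounded convergence, it suffices to show that $\E J$
in network $k$ is at most $\E J$ in network $k-1$.

These two networks agree until the $k$th attempt is issued. If there is no such
attempt, or it is issued after $T$, they have the same $J$. Otherwise, condition
on everything up to the moment just before its server is drawn. This fixes its
time $t\le T$, its allowance $b$, its rule $(\tau,p,r)$ and the backlogs $v_i$.
If $\tau=\infty$, network $k$ merely adds $p\le b$ in place of $b$, and we are
done. So let $\tau<\infty$.

The conditioning also fixes the list $\mathcal L$ of the other attempts yet to be
issued. It consists of the new requests and of the retries caused by the first
$k-1$ attempts, whose fates are already settled. In both networks, each member of
$\mathcal L$ leaves its whole allowance at an independent uniform server. The
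members of $\mathcal L$ contribute the same constant to $Q(T)$ in both networks,
and we omit it.

\medskip\noindent\emph{A single server.}
Take a server with backlog $v$ at time $t$. Let it receive each member of
$\mathcal L$ independently with probability $1/N$, and extra work $z\ge0$ at time
$t+\tau$. Define
\[
h(v,z)=\E\,\varphi(\text{its backlog at time }T)
+\kappa z\,\mathbf 1\{t+\tau>T\}.
\]
This function has three properties:
\begin{itemize}
\item[(i)] $h(v,z)$ is nondecreasing in $v$;
\item[(ii)] $h(v+z,0)\ge h(v,z)$ whenever $v\ge\tau$;
\item[(iii)] $h(v,z)-h(v,z')$ is nondecreasing in $v$ whenever $z\ge z'$.
\end{itemize}
To check them, fix the members of $\mathcal L$ that the server receives. The
backlog evolves by maps of the forms $x\mapsto x+u$ and $x\mapsto(x-u)^+$. A
later backlog is therefore a nondecreasing convex function of an earlier one.

If $t+\tau\le T$, the backlog at $T$ is $G(L(v)+z)$, where $L$ describes the
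evolution up to $t+\tau$ and $G$ the evolution afterwards. Since $L$ is
nondecreasing and $\varphi\circ G$ is nondecreasing and convex, (i) and (iii)
follow. For $v\ge\tau$ the server does not idle before $t+\tau$, so
$L(v+z)=L(v)+z$. This gives (ii) with equality.

If $t+\tau>T$, then $h(v,z)=h(v,0)+\kappa z$, and (i) and (iii) are clear. For
$v\ge\tau$, adding $z$ at time $t$ raises the backlog at $T$ by exactly $z$, and
so raises $\varphi$ by at least $\kappa z$. This gives (ii).

\medskip\noindent\emph{The comparison.}
Label the servers so that $v_1\ge\dots\ge v_N$, and write $p_i=p(v_i)$ and
$r_i=r(v_i)$. By (\ref{rule}), $r_1\ge\dots\ge r_N$. Put $g(v,z)=h(v,z)-h(v,0)$,
which is nondecreasing in $v$ by (iii). If the $k$th attempt draws server $i$,
the expected values of $J$ in networks $k-1$ and $k$ are, respectively,
\begin{align*}
A_i&=\sum_{l\ne i}h(v_l,0)+h(v_i+b,0),\\
B_i&=\sum_{l\ne i}h(v_l,0)+h(v_i+p_i,0)
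+\frac1N\Big[g(v_i+p_i,r_i)+\sum_{l\ne i}g(v_l,r_i)\Big].
\end{align*}
The last term accounts for the retry, which draws a uniform server. It vanishes
if $r_i=0$. If $r_i>0$, then $v_i+p_i\ge\tau$. In either case, (i), (ii) and
$b\ge p_i+r_i$ give
\[
h(v_i+b,0)\ge h(v_i+p_i+r_i,0)\ge h(v_i+p_i,0)+g(v_i+p_i,r_i).
\]
Consequently,
\[
A_i-B_i\ge\frac1N\sum_{l\ne i}\big[g(v_i+p_i,r_i)-g(v_l,r_i)\big]
\ge\frac1N\sum_{l\ne i}\big[g(v_i,r_i)-g(v_l,r_i)\big].
\]
This can be negative for a given $i$, since a retry may land on a worse server.
Averaging over $i$ and pairing the terms $(i,l)$ and $(l,i)$, however, we obtain
\begin{equation}\label{pairs}
\frac1N\sum_i(A_i-B_i)\ge\frac1{N^2}\sum_{i<l}
\big[h(v_i,r_i)-h(v_i,r_l)-h(v_l,r_i)+h(v_l,r_l)\big].
\end{equation}
Every bracket is nonnegative by (iii), because $v_i\ge v_l$ and $r_i\ge r_l$.
This proves (\ref{icx}).

\medskip\noindent\emph{The gain.}
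Take $\varphi(x)=x$ and $\kappa=1$, and integrate (\ref{pairs}) over
$T\ge t+\tau$. Earlier times contribute a nonnegative amount by what we have just
shown. Again fix the members of $\mathcal L$ that the server receives. If its
backlog at $t+\tau$ is $y$, the area under its backlog from then on is
\[
\frac{y^2}2+\sum_e\Big(b_e\,w_e(y)+\frac{b_e^2}2\Big).
\]
Here $e$ runs over its later arrivals, $b_e$ is the allowance of $e$, and $w_e(y)$
is the backlog that $e$ finds. We evaluate this area at $y=L(v)+z$. The sum is
convex in $y$, so it contributes a nonnegative amount to each bracket in
(\ref{pairs}). The term $y^2/2$ contributes $(r_i-r_l)(L(v_i)-L(v_l))$. Since $L$
is nondecreasing and has slope one on $[\tau,\infty)$,
\[
L(v_i)-L(v_l)\ge(v_i-\tau)^+-(v_l-\tau)^+ .
\]
Passing from network $k-1$ to network $k$ thus lowers $\E\int U$ by at least
$\E\,\Gamma_k$. Summing over $k$ gives (\ref{gain}).
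\end{proof}

\section{Results}

We first settle the question of the dilemma. Let each user own some of the
requests, and let $\ell_j$ be the time from the arrival of request $j$ to its
completion. A user's cost is the sum of $\varphi_j(\ell_j)$ over the requests he
owns, plus any nonnegative charge for restarting. The functions $\varphi_j$ are
nondecreasing and convex, and may differ between users. Examples are the latency,
its square, and its excess over a deadline. Every user may choose to be patient.
Write $w_j^0$ for the wait of request $j$ in the reference network.

\begin{corollary}\label{pareto}
Whatever the other users do, a patient request $j$ satisfies
\[
\E\,\varphi_j(\ell_j)\le\E\,\varphi_j(w_j^0+s_j).
\]
Hence, with lossless strategies, every user in every Nash equilibrium has an
expected cost no greater than when nobody restarts.
\end{corollary}

\begin{proof}
The attempts that precede the first attempt of $j$ are exactly those of requests
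$1,\dots,j-1$ issued up to time $a_j$. Request $j$ waits for the backlog that they
leave at a uniformly drawn server. Apply (\ref{icx}) to these $j-1$ requests,
with $T=a_j$ and $\varphi(x)=\varphi_j(x+s_j)$. This proves the inequality. In
equilibrium, a user's expected cost is at most what he would get by making all of
his requests patient, which gives the second claim.
\end{proof}

The agents of \cite{mh} also decide whether to use the network at all, and the
conclusion extends to this case. Let the traffic depend on a participation level
$f$. Let $C_0(f)$ be the expected cost per participant without restarts, and
suppose that it is nondecreasing in $f$. Let participation respond to cost by
$f=d(C)$, with $d$ strictly decreasing, as for the error-function response in
\cite{mh}. Suppose that $f_0=d(C_0(f_0))$, and that $f_*=d(C_*)$, where $C_*$ is
the cost per participant in a lossless restart equilibrium at level $f_*$. If
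$C_*>C_0(f_0)$, then $f_*<f_0$, and Corollary~\ref{pareto} gives
$C_*\le C_0(f_*)\le C_0(f_0)$, a contradiction. Hence $C_*\le C_0(f_0)$ and
$f_*\ge f_0$. The network serves at least as many users, at no greater cost to
each on average.

For the average wait, the users need not even be rational. Let $w_j$ be the total
time that request $j$ waits before service, over all of its attempts.

\begin{corollary}\label{mean}
With clean restarts and arbitrary restart times,
\[
\sum_js_j\,\E w_j\le\sum_js_j\,\E w_j^0-\E\sum_k\Gamma_k .
\]
Suppose further that the sizes are independent copies of $S$ with $\E S^2<\infty$,
independent of the arrival times, and that restart times do not depend on the
sizes of requests whose service has not begun. Then
\[
\sum_j\E w_j\le\sum_j\E w_j^0 .
\]
This inequality is strict if, with positive probability, an attempt is issued at
a moment when some but not all backlogs exceed its restart time.
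\end{corollary}

\begin{proof}
Request $j$ contributes $s_jw_j+s_j^2/2$ to $\int U$, so the first claim is
(\ref{gain}). Under the further assumptions, nothing that happens before the
service of $j$ begins depends on $s_j$. Hence $\E[s_jw_j]=\E S\;\E w_j$, and
likewise for $w_j^0$. Finally, in the situation described, one of the terms of
(\ref{gamma}) is positive.
\end{proof}

We next ask how large the gain is. Let the requests form a Poisson stream of rate
$N\lambda$, with independent first allowances distributed as $B$, where
$\lambda\E B<1$. Each reference server is an M/G/1 queue started empty, so its
mean backlog never exceeds the stationary value. By (\ref{icx}), for any rules
and any $T$,
\begin{equation}\label{pk}
\frac1N\,\E\,U(T)\le\frac{\lambda\,\E B^2}{2(1-\lambda\E B)} .
\end{equation}
When everyone restarts, the network does much better than this bound. Choose
units in which $\E S=1$, so that $\lambda=\rho$, and put
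\[
\epsilon=1-\rho,\qquad m_2=\E S^2,\qquad \gamma=1-\E e^{-S},\qquad
\theta(\epsilon)=\inf_{x\ge0}\Big\{x+\frac{\E[((S-x)^+)^2]}{2\epsilon}\Big\}.
\]
Without restarts the mean wait is $W_0=\rho m_2/(2\epsilon)$.

\begin{theorem}\label{heavy}
Let $0<\rho<1$ and $m_2<\infty$. Suppose that all requests use clean restarts
with the same $\tau\in(0,\infty)$ and no limit on their number. Then the network
has a steady state, and for every $N$ its mean wait $W$ satisfies
\[
\frac{m_2}{2N\epsilon}-\frac{m_2}2\ \le\ W\ \le\ \frac{m_2}{2N\epsilon}
+\frac1\rho\Big(\theta(\epsilon)+\frac{\tau+\ln(1/\epsilon)}\gamma\Big).
\]
\end{theorem}

Since $\epsilon\,\theta(\epsilon)\to0$, we have $W/W_0\to1/N$ as $\rho\to1$ for
fixed $N$ and $\tau$. This is the ratio achieved by a single server that is $N$
times as fast. If $S$ has an exponential moment, then
$\theta(\epsilon)=O(\ln(1/\epsilon))$. For $N\ge1/\epsilon$, universal restart
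then lowers the mean wait from order $1/\epsilon$ to $O(\ln(1/\epsilon))$.

\begin{proof}
Put $x=2NW_0$. By (\ref{pk}), $\Prob(U(T)\le x)\ge1/2$ for all $T$. On this
event, the network is empty at time $T+x$ if nothing arrives in between. The
probability of being empty is therefore bounded away from zero. The network
regenerates whenever it empties, so its cycles have finite mean length and a
steady state exists \cite{asmussen}. In steady state, $\E U\le NW_0$.

Let $N_0$ be the number of idle servers and $Z$ the event that server $1$ is idle.
The work $U$ jumps by $S$ at rate $N\rho$ and falls at rate $N-N_0$. Balancing its
drift gives $\E N_0=N\epsilon$, so $\Prob(Z)=\epsilon$ by symmetry. Balancing the
drift of $U^2$ gives
\[
N\rho\,(2\,\E U+m_2)=2\,\E[U(N-N_0)]=2N\,\E U-2N\epsilon\,\E[U\mid Z].
\]
(To justify this, continue the function $u^2$ linearly above a fixed level, and
let that level grow. Dominated convergence applies because $\E U$ and $m_2$ are
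finite.) Thus $\E U=W_0+\E[U\mid Z]$, which is the known work decomposition
identity \cite{scully}. Each request contributes $sw+s^2/2$ to $\int U$, and its
wait is independent of its size, so also $\E U=N\rho\,(W+m_2/2)$
\cite{brumelle}. Together these give
\begin{equation}\label{exact}
W=\frac{m_2}{2N\epsilon}-\frac{m_2}2+\frac{\E[U\mid Z]}{N\rho},
\end{equation}
and the lower bound follows.

For the upper bound, split $U$ into work in service and work waiting. Let $R_i$
be the remaining size of the request in service at server $i$, or zero if there
is none. Requests enter service at rate $N\rho$, so by symmetry
$\E(R_i-x)^+=\rho\,\E[((S-x)^+)^2]/2$ for every $x\ge0$. Since
$R_i\le x+(R_i-x)^+$, it follows that
\begin{equation}\label{service}
\E[R_i\mid Z]\le\theta(\epsilon).
\end{equation}

To treat the waiting work, give each request in advance its size and its sequence
of server draws, and fix a time $t$. Let $\mathcal A$ be the set of requests that
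issue an attempt in the window $(t-\tau,t]$, and let $M=|\mathcal A|$. Each of
them issues exactly one attempt in the window, and every request waiting at time
$t$ is among them. A size affects nothing before the service of its request
begins. So, given $Z$ and the identities of the waiting requests, their sizes are
independent copies of $S$. The expected waiting work on $Z$ is therefore at most
$\E[M\mathbf 1_Z]$.

The set $\mathcal A$ is determined by the arrival times and by the fates of the
attempts issued up to $t-\tau$. All such attempts by members of $\mathcal A$ were
cancelled and left no work. Hence the event that $\mathcal A$ equals a given set
depends neither on the sizes of its members nor on their draws in the window.
Given $\mathcal A$, these sizes and draws are thus independent, with their
original laws.

Let $Y$ be the total size of the attempts in the window that draw server $1$.
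None of them has been cancelled by time $t$. If server $1$ is idle at $t$, it has
completed them all within the window, so $Y\le\tau$. Therefore
\[
\Prob(Z\mid M)\le e^{\tau}\,\E[e^{-Y}\mid M]
=e^\tau(1-\gamma/N)^M\le e^{\tau-\gamma M/N},
\]
and so $\E[e^{\gamma M/N}\mathbf 1_Z]\le e^\tau$. These bounds hold at every time
from an empty start, and pass to the steady state by time averaging. Jensen's
inequality and $\Prob(Z)=\epsilon$ now give
\begin{equation}\label{waiting}
\E[M\mid Z]\le\frac N\gamma\big(\tau+\ln(1/\epsilon)\big).
\end{equation}
Inserting (\ref{service}) and (\ref{waiting}) in (\ref{exact}) proves the upper
bound.
\end{proof}

Maurer and Huberman cautioned that inefficient cancellation would make restarts
harmful. Theorem~\ref{main} limits this harm to that of enlarging each request by
the work it may waste. The enlargement cannot be dropped, however small the waste
is.

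\begin{proposition}\label{waste}
Consider costly cancellation with $c>0$, a common restart time
$\tau\in(0,\infty)$ and at most $K\ge1$ restarts.
\begin{itemize}
\item[(a)] Let $N\ge2$ and $K=1$. There is a traffic list for which one user is
strictly worse off in every equilibrium than when nobody restarts.
\item[(b)] Let all requests use this strategy, with Poisson arrivals of rate
$N\lambda$ and independent sizes with $\E S^2<\infty$. If $\lambda(\E S+Kc)<1$,
the mean backlog stays bounded. If $\lambda(\E S+Kc)>1$, then with positive
probability all backlogs grow linearly in time.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take three users, each with one request and with cost equal to its latency.
The first two arrive at time $0$, with sizes $\sigma>\tau+c$ and $1$. The third
arrives at time $\sigma+1$, and never waits if nobody restarts. If the second
draws the server of the first, restarting changes his expected wait from $\sigma$
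to $(1-1/N)\tau+(\sigma+c)/N<\sigma$. He therefore restarts in every equilibrium.
With probability $1/N^2$ both of his attempts draw that server, which is then
busy until time $\sigma+1+c$. So the third user waits with positive probability,
whatever he does.

(b) The first claim is (\ref{pk}) with $B=S+Kc$. For the second, let $X_i(t)$ be
the work that server $i$ would receive during $(1,1+t]$ from requests arriving
after time $1$, if each of them used all $K$ restarts. By the law of large
numbers, $X_i(t)/t\to\lambda(\E S+Kc)>1$. For some $x$, the event that
$X_i(t)-t>-x$ for all $i$ and $t$ therefore has positive probability.
Independently, with positive probability, a burst of arrivals makes all backlogs
exceed $x+\tau$ at time $1$, since every first attempt leaves at least
$\min\{c,s\}$. When both events occur, induction over the attempts shows that
each later attempt finds a backlog above $\tau$. All restarts are then used, and
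$V_i(1+t)\ge X_i(t)-t$ for all $i$ and $t$.
\end{proof}

Two other features of the results are also necessary. First, convexity cannot be
removed from Theorem~\ref{main}. Send two unit requests to two servers at time
$0$, and give the second a clean restart with $\tau=1/2$. The expected number of
busy servers at time $3/4$ rises from $3/2$ to $7/4$. Second, the conclusion of
Corollary~\ref{pareto} for users who restart needs the equilibrium condition.
With $N=1$, a restart only sends a request to the back of the queue, which can
hurt its owner.

\section{Conclusion}

We have shown that lossless restarts do not raise the congestion of a network of
randomly chosen servers, as measured by any increasing convex function of the
backlog. This holds for any number of servers, any traffic and any way of choosing
restart times. In equilibrium no user loses, and near saturation the users recover
the full benefit of pooling the servers, without any coordination. The conclusion
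that Maurer and Huberman reached for a range of parameters in a phenomenological
model thus holds for all parameters in an explicit queueing model. Wasted work is
what can overturn it, and the damage is no greater than that of adding the
possible waste to each request.

The proof uses identical first-come-first-served servers, uniform draws and
immediate reissue. It does not cover processor sharing, or a pause before the next
attempt. It measures risk by convex costs, which include the second moment of the
latency but not its variance. It also concerns equilibria of participation, and
not the fluctuations around them that were simulated in \cite{mh}.

\appendix

\section{Model Parameters and Pseudocode}

\subsection{Parameters}

\begin{itemize}
\item Number of servers $N$
\item Arrival time $a_j$, size $s_j$ and first allowance $b_j$ of each request
\item A rule $(\tau,p,r)$ satisfying (\ref{rule}) for each attempt
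\end{itemize}

\subsection{Pseudocode}

The following procedure defines the dynamics. No result above relies on
simulation.

\begin{verbatim}
Set every backlog V[i] to 0
Schedule an attempt at time a[j] with allowance b[j], for each j
WHILE some attempt is scheduled
    Remove the earliest one (ties by request number)
    Let t be its time and b its allowance
    Lower each V[i] by the time elapsed, stopping at 0
    Choose its rule (tau, p, r)
    Draw a server i uniformly and set v = V[i]
    Set V[i] = v + p(v)
    IF r(v) > 0
        Schedule an attempt at t + tau with allowance r(v)
    ELSE
        The request completes at time t + v + p(v)
END WHILE
\end{verbatim}

\end{document}
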